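\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introcomparison}{(Thm.~\ref{comparison}) Sharp Comparison theorem}
\newtheorem*{intromixed}{(Thm.~\ref{mixed}) Mixed Comparison theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\len}{\textnormal{l}}
\newcommand{\slen}{\textnormal{sl}}
\newcommand{\scl}{\textnormal{scl}}

\begin{document}

\title{Stable $\gamma_n$-length in perfect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma_n$ be the $n$-fold commutator. Calegari and Zhuang proved that, in a perfect
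group, stable $\gamma_n$-length lies between stable commutator length and $2^{n-2}$ times
stable commutator length. We show, by a few lines of commutator calculus, that the two
lengths are equal. In an arbitrary group the same argument identifies stable
$\gamma_n$-length with a stable mixed commutator length.
\end{abstract}

\maketitle

\section{Introduction}

A perfect group has many canonical generating sets. It is generated by its commutators, but
also by the values of $\gamma_3=[x,[y,z]]$, by those of $\gamma_4=[x,[y,[z,w]]]$, and so on.
Each of these sets defines a bi-invariant word metric, and the translation length of an
element $g$ in the metric defined by $\gamma_n$ is its {\em stable $\gamma_n$-length}
$\slen(g|\gamma_n)$. For $n=2$ this is the stable commutator length $\scl(g)$, which has an
extensive theory; see \cite{Bavard, Calegari}.

The generating sets shrink as $n$ grows, and one wants to know how much the stable lengths
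can increase. The Comparison theorem of Calegari and Zhuang \cite[Thm.~3.25]{CZ} says that
\begin{equation}\label{CZ_inequality}
2^{n-2}\scl(g) \ge \slen(g|\gamma_n) \ge \scl(g)
\end{equation}
for every element $g$ of a perfect group and every $n\ge 2$. Their proof shows that a
subgroup of an asymptotic cone is a normed vector space, derives a duality theorem from
Hahn--Banach, and then estimates the dual functions on $\gamma_{n-1}$-words. They point out
that this can be turned into algebra, and they write out an algebraic proof for $n=3$, again
with the constant $2$ \cite[Prop.~3.27]{CZ}.

\medskip

That algebraic proof is the closest predecessor of ours that we know, and we take from it the
idea of comparing the $k$th power of $g=[a_1,b_1]\cdots[a_m,b_m]$ with the product
$[a_1^k,b_1]\cdots[a_m^k,b_m]$, whose length is bounded in $k$. In \cite{CZ} the comparison
has two stages. First $g^k$ is sorted into $[a_1,b_1]^k\cdots[a_m,b_m]^k$, and then the
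exponents are brought inside the brackets by repeated doubling. Each stage costs about $km$.
Our observation is that neither the sorting nor the doubling is needed. The element
$[a_1^k,b_1]\cdots[a_m^k,b_m]$ is already $g^k$ with each of its $km$ factors replaced by a
conjugate, and conjugating a factor costs at most $1$, however complicated the conjugating
element. This works for every $n$ and loses no constant.

Related ingredients occur elsewhere. Ito \cite[Prop.~3.11, Ex.~3.12]{Ito} bounds invariant
norms of powers of a generalized torsion element $c$ by the norms of the commutators $[x,c]$,
and applies this to $\gamma_n$-length; this corresponds to the case $m=1$, $p_1=1$ of
Lemma~\ref{conjugates} below. Products of commutators with one entry raised to a large power
are used in \cite{MMM, KKMMM} to study mixed commutator length.

\subsection{Statement of results}

In \S~\ref{basic_section} we fix notation and check the few standard facts that we use.
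In \S~\ref{comparison_section} we prove the following strengthening of \eqref{CZ_inequality}.

\begin{introcomparison}
If $G$ is perfect, then
$$\slen(g|\gamma_n)=\scl(g)$$
for all $g\in G$ and all $n\ge 2$.
\end{introcomparison}

The proof quotes no outside result, and is complete at the end of \S~\ref{proof_subsection}.
Everything after that point is an application or a variation. The $\gamma_n$-Duality theorem
of \cite{CZ}, which was an input to the original proof, becomes a corollary and an equality
(Corollary~\ref{duality}). As in \cite{CZ}, the comparison extends to groups with torsion
abelianization (Proposition~\ref{torsion}).

In \S~\ref{mixed_section} we remove all hypotheses on $G$. Here $G_n$ is the $n$th term of the
lower central series, and $\scl_{G,N}$ is stable length with respect to the commutators
$[x,y]$ with $x\in G$ and $y\in N$.

\begin{intromixed}
If $G$ is any group and $n\ge 2$, then
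$$\slen(g|\gamma_n)=\scl_{G,G_{n-1}}(g)$$
for all $g\in G_n$.
\end{intromixed}

Combined with known results, this answers two questions from \cite{CZ}. In a free group
$\slen(\gamma_n|\gamma_n)=1/2$ for every $n\ge 2$, and in a closed orientable hyperbolic
surface group no constant multiple of $\scl$ bounds stable $\gamma_3$-length on $G_3$.

\section{Basic properties}\label{basic_section}

\begin{notation}
Following \cite{CZ}, we put $[x,y]=xyx^{-1}y^{-1}$ and $x^y=yxy^{-1}$. The symbol $x^*$ stands
for a conjugate of $x$, possibly a different one at each occurrence.
\end{notation}

\begin{lemma}\label{identities}
In every group,
\begin{enumerate}
\item $[x,y]^{-1}=[x^{-1},y^x]$;
\item $[xy,z]=[y,z]^x[x,z]$;
\item $[x,yz]=[x,y][x,z]^y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand both sides.
\end{proof}

\subsection{Length and stable length}

\begin{definition}
Let $S\subset G$ be closed under conjugation and inversion. The {\em length} $\len(g|S)$ is
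the least number of elements of $S$ with product $g$, or $\infty$ if $g\notin\langle S\rangle$.
The {\em $S$-metric} is $d(g,h)=\len(gh^{-1}|S)$, and the {\em stable length} is
$$\slen(g|S)=\inf_{k\ge 1}\frac{\len(g^k|S)}{k}.$$
\end{definition}

Length is subadditive, so the infimum is a limit when $g\in\langle S\rangle$, and
$\slen(g^j|S)=j\,\slen(g|S)$ for all $g$ and all $j\ge 1$. Length is also invariant under
conjugation, so the identity $gg'(hh')^{-1}=(g'h'^{-1})^g\,gh^{-1}$ gives
\begin{equation}\label{product_inequality}
d(gg',hh')\le d(g,h)+d(g',h').
\end{equation}

\subsection{$\gamma_n$-words}

\begin{definition}
Every element of $G$ is a {\em $\gamma_1$-word}. A {\em $\gamma_{n+1}$-word} is an element
$[x,y]$, where $x\in G$ and $y$ is a $\gamma_n$-word. The lower central series is given by
$G_1=G$ and $G_{n+1}=[G,G_n]$.
\end{definition}

By induction, every $\gamma_{n+1}$-word is a $\gamma_n$-word, and the set of $\gamma_n$-words
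lies in $G_n$ and is closed under conjugation. By Lemma~\ref{identities}(1) it is closed under
inversion too. We denote the associated lengths by $\len(\cdot|\gamma_n)$ and
$\slen(\cdot|\gamma_n)$; in particular $\scl=\slen(\cdot|\gamma_2)$.

\begin{lemma}\label{bracket_bound}
For $x,y\in G$ and $n\ge 1$ we have $\len([x,y]|\gamma_{n+1})\le\len(y|\gamma_n)$.
Consequently the $\gamma_n$-words generate $G_n$, and $\gamma_n$-length is everywhere finite
in a perfect group.
\end{lemma}
\begin{proof}
If $y=y_1\cdots y_r$, then $[x,y]=[x,y_1]^*\cdots[x,y_r]^*$ by Lemma~\ref{identities}(3).
This gives the inequality, and the claim about $G_n$ follows by induction on $n$. If $G$ is
perfect, then $G_n=G$ for all $n$.
\end{proof}

\section{Geometry of the $\gamma_n$-metric}\label{comparison_section}

\subsection{The Comparison theorem}\label{proof_subsection}

\begin{lemma}[products of conjugates]\label{conjugates}
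Let $d$ be the $S$-metric, and let $c_1,\dots,c_m\in G$ satisfy $[x,c_i]\in S$ for all $x\in G$
and all $i$. If each $p_i$ is a product of $k$ conjugates of $c_i$, then
$$d\bigl((c_1\cdots c_m)^k,\;p_1\cdots p_m\bigr)\le km.$$
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $p_i=c_i^*q_i$, where $q_i$ is a
product of $k-1$ conjugates of $c_i$. Moving $c_i^*$ to the left past $q_1\cdots q_{i-1}$ only
conjugates it again, so
$$p_1\cdots p_m=(c_1^*\cdots c_m^*)(q_1\cdots q_m).$$
Now $d(c_i^x,c_i)=\len([x,c_i]|S)\le 1$ for every $x$, so by \eqref{product_inequality} the
first bracket is within $m$ of $c_1\cdots c_m$. By induction the second is within $(k-1)m$ of
$(c_1\cdots c_m)^{k-1}$. Apply \eqref{product_inequality} once more.
\end{proof}

\begin{theorem}[Sharp Comparison theorem]\label{comparison}
If $G$ is perfect, then
$$\slen(g|\gamma_n)=\scl(g)$$
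for all $g\in G$ and all $n\ge 2$. In particular, \eqref{CZ_inequality} holds.
\end{theorem}
\begin{proof}
Fix $n\ge 2$, and write $g=c_1\cdots c_m$, where $m=\len(g|\gamma_n)$ and each $c_i=[a_i,b_i]$
is a $\gamma_n$-word. By Lemma~\ref{identities}(2), the element $p_i=[a_i^k,b_i]$ is a product
of $k$ conjugates of $c_i$. Every $[x,c_i]$ is a $\gamma_{n+1}$-word, so
Lemmas~\ref{conjugates} and~\ref{bracket_bound} give
$$\len(g^k|\gamma_{n+1})\;\le\; km+\sum_i\len([a_i^k,b_i]|\gamma_{n+1})
\;\le\; km+\sum_i\len(b_i|\gamma_n).$$
The last sum does not depend on $k$, and it is finite because $G$ is perfect. Dividing by $k$
and letting $k\to\infty$ yields $\slen(g|\gamma_{n+1})\le\len(g|\gamma_n)$. Apply this to $g^j$,
divide by $j$ and let $j\to\infty$, to get
$$\slen(g|\gamma_{n+1})\le\slen(g|\gamma_n).$$
The reverse inequality holds because $\gamma_{n+1}$-words are $\gamma_n$-words. So
$\slen(g|\gamma_n)$ has the same value for all $n\ge 2$, namely $\scl(g)$.
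\end{proof}

\subsection{$\gamma_n$-quasimorphisms}

Calegari and Zhuang call $\phi:G\to\R$ a {\em weak $\gamma_n$-hoq} if $\phi(g^k)=k\phi(g)$ for
all $g\in G$ and $k\in\Z$, and if some constant $D\ge 0$ satisfies
$$|\phi(g)+\phi(h)-\phi(gh)|\le
D\min\bigl(\len(g|\gamma_{n-1}),\len(h|\gamma_{n-1}),\len(gh|\gamma_{n-1})\bigr)$$
for all $g,h$. Let $D_n(\phi)$ be the least such $D$. For $n=2$ these functions are the
homogeneous quasimorphisms, and $D_2$ is the usual defect. Bavard's theorem \cite{Bavard}
states that $\scl(g)=\sup_\phi|\phi(g)|/2D_2(\phi)$ for $g\in G_2$, where $\phi$ runs over the
homogeneous quasimorphisms that are not homomorphisms. An empty supremum is read as $0$.

In \cite[Thm.~3.23]{CZ} the next formula is obtained up to a factor of $2$.

\begin{corollary}[$\gamma_n$-duality]\label{duality}
If $G$ is perfect, $g\in G$ and $n\ge 2$, then
$$\slen(g|\gamma_n)=\sup_\phi\frac{|\phi(g)|}{2D_n(\phi)},$$
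where $\phi$ runs over the nonzero weak $\gamma_n$-hoqs.
\end{corollary}
\begin{proof}
A nonzero $\phi$ is not a homomorphism, so $D_n(\phi)>0$. Every homogeneous quasimorphism is a
weak $\gamma_n$-hoq with $D_n(\phi)\le D_2(\phi)$. Hence Theorem~\ref{comparison} and Bavard's
theorem show that the left side is at most the right side.

The other direction is the easy one, and we repeat the argument of \cite{CZ}. The difference
$\phi(xy^kx^{-1})-\phi(y^k)$ is at most $2D_n(\phi)\len(x|\gamma_{n-1})$ in absolute value for
all $k$, so $\phi(y^x)=\phi(y)$ by homogeneity. If $y$ is a $\gamma_{n-1}$-word, it follows
that $|\phi([x,y])|=|\phi(y^xy^{-1})|\le D_n(\phi)$. Since $[x,y]$ is itself a
$\gamma_{n-1}$-word, multiplying by it changes $\phi$ by at most $2D_n(\phi)$. Thus
$k|\phi(g)|\le 2D_n(\phi)\len(g^k|\gamma_n)$ for all $k\ge 1$.
\end{proof}

\subsection{Torsion abelianization}

It is observed in \cite[\S~3.7]{CZ} that \eqref{CZ_inequality} only requires $G/G_2$ to be
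torsion. The same is true of the equality.

\begin{proposition}\label{torsion}
If $G/G_2$ is torsion, then $\slen(g|\gamma_n)=\scl(g)$ for all $g\in G$ and all $n\ge 2$.
\end{proposition}
\begin{proof}
Each $G_j/G_{j+1}$ is a quotient of the $j$th tensor power of $G/G_2$
\cite[\S~5.2]{Robinson}, so $G/G_n$ is torsion. Let $g=c_1\cdots c_m$ be a product of
$\gamma_n$-words $c_i=[a_i,b_i]$, and choose $r\ge 1$ with $b_i^r\in G_n$ for all $i$. By
Lemma~\ref{identities}, the element $p_i=[a_i^k,b_i^r]$ is a product of $kr$ conjugates of
$c_i$. Lemmas~\ref{conjugates} and~\ref{bracket_bound} give
$$\len(g^{kr}|\gamma_{n+1})\le krm+\sum_i\len(b_i^r|\gamma_n).$$
Hence $\slen(g|\gamma_{n+1})\le\len(g|\gamma_n)$ for $g\in G_n$. For other $g$ the right side
is infinite, so the inequality holds on all of $G$, and we finish as in
Theorem~\ref{comparison}.
\end{proof}

\section{Mixed commutators}\label{mixed_section}

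Let $N$ be a normal subgroup of $G$. The {\em stable mixed commutator length} $\scl_{G,N}$ is
the stable length on $[G,N]$ defined by the set of all $[x,y]$ with $x\in G$ and $y\in N$; see
\cite{KK, KKMM}. For $N=G_2$ it is called stable $\Gamma_3$-length in \cite{CZ}, and the case
$n=3$ of the next theorem is proved there up to a factor of $2$ \cite[Prop.~3.27]{CZ}.

\begin{theorem}[Mixed Comparison theorem]\label{mixed}
If $G$ is any group and $n\ge 2$, then
$$\slen(g|\gamma_n)=\scl_{G,G_{n-1}}(g)$$
for all $g\in G_n$.
\end{theorem}
\begin{proof}
For $1\le j\le n-1$ put
$$S_j=\bigl\{[x_1,[x_2,\cdots[x_j,y]\cdots]] \;:\; x_1,\dots,x_j\in G,\ y\in G_{n-j}\bigr\}.$$
These sets are closed under conjugation and inversion, and $S_1\supset\cdots\supset S_{n-1}$.
The first defines $\scl_{G,G_{n-1}}$ and the last is the set of $\gamma_n$-words, so all of them
generate $G_n$. It suffices to prove $\slen(g|S_{j+1})\le\slen(g|S_j)$ for $1\le j\le n-2$.

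Write $g=c_1\cdots c_m$ with $c_i\in S_j$ and $m=\len(g|S_j)$. Then $c_i=[a_i,b_i]$ with
$b_i\in G_{n-1}$. Since $G_{n-j}\subset G_{n-j-1}$, every $[x,c_i]$ lies in $S_{j+1}$.
Lemma~\ref{conjugates} with $p_i=[a_i^k,b_i]$, followed by Lemma~\ref{bracket_bound}, gives
$$\len(g^k|S_{j+1})\le km+\sum_i\len([a_i^k,b_i]|\gamma_n)\le km+\sum_i\len(b_i|\gamma_{n-1}).$$
The last sum is finite, so $\slen(g|S_{j+1})\le\len(g|S_j)$. Now apply this to the powers of $g$.
\end{proof}

\begin{example}[Free groups]
Let $F$ be free, let $n\ge 2$, and let $w=[x,y]\ne 1$ with $y\in F_{n-1}$. We claim that
$$\slen(w|\gamma_n)=\tfrac12.$$
By Duncan and Howie \cite{DH}, every nontrivial element of $[F,F]$ has $\scl$ at least $1/2$,
which gives the lower bound. For the upper bound we use the duality theorem of Kawasaki,
Kimura, Matsushita and Mimura \cite[Thm.~1.2]{KKMM}: for $g\in[G,N]$, the value $\scl_{G,N}(g)$
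is the supremum of $|\phi(g)|/2D_2(\phi)$ over the homogeneous quasimorphisms $\phi$ on $N$ that
are invariant under conjugation by $G$ and are not homomorphisms. For $G=F$ and $N=F_{n-1}$,
any such $\phi$ has $|\phi(w)|=|\phi(y^xy^{-1})|\le D_2(\phi)$, and the claim follows from
Theorem~\ref{mixed}.

In particular $\slen(\gamma_n|\gamma_n)=1/2$. So the upper bound $1-2^{1-n}$ found in \cite{CZ}
is not sharp for any $n\ge 3$, which answers \cite[Question~2.29]{CZ}. Likewise the elements
$[z,[x_1,y_1]\cdots[x_r,y_r]]$ of \cite[\S~4]{CZ} have stable $\gamma_3$-length $1/2$. (The
introduction of \cite{CZ} gives this value as $1$, but the body of that paper asserts only
that it is at most $1$.)
\end{example}

\begin{example}[Surface groups]
After \cite[Prop.~3.27]{CZ}, the question is raised whether stable $\gamma_3$-length and $\scl$
are comparable on $G_3$ in every group. Let $G$ be the fundamental group of a closed orientable
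surface of genus at least $2$. Maruyama, Matsushita and Mimura \cite{MMM} proved that no
constant $C$ satisfies $\scl_{G,G_2}\le C\cdot\scl$ on $G_3$. By Theorem~\ref{mixed}, the left
side is $\slen(\cdot|\gamma_3)$, so the answer is negative. In particular, the hypothesis on $G$
in Theorem~\ref{comparison} cannot simply be dropped, even at the price of a constant.
\end{example}

\end{document}
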